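\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bN}{\mathbb{N}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Imperfect cloning operations \\ and subhomogeneous C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A system with a nonabelian algebra of observables cannot be cloned perfectly. We ask how well it can be cloned imperfectly when the outputs may be entangled. Let $d$ be the supremum of the dimensions of the irreducible representations of the algebra. For every separable unital C*-algebra and all $N<M$, we show that the least loss of fidelity in universal cloning from $N$ to $M$ copies lies between Werner's value for dimension $d$ and four times that value. A separable algebra can be cloned with nonzero worst-case fidelity if and only if it is subhomogeneous. From one input copy the fidelity $d^{-M/2}$ can always be achieved, and for every $d$ there is an algebra on which it is optimal. Separability is necessary: there is an algebra with $d=2$ on which every cloning operation has worst-case fidelity zero. For the unentangled operations studied by Kitajima, the threshold $1/4$ is replaced by the optimal value $1$.
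\end{abstract}

\section{Introduction}

That an unknown quantum state cannot be copied goes back to Dieks \cite{dieks} and to Wootters and Zurek \cite{wz}. Clifton, Bub and Halvorson \cite{cbh} turned this fact into a characterization of classical systems: the pure states of a C*-algebra can all be cloned by one operation exactly when the algebra is abelian. Further results on exact copying in operator algebras are in \cite{kll,cw,mk}. Kitajima \cite{kitajima} allowed the clone to lose an amount $\epsilon$ of fidelity. He assumed that the original is unchanged and that the clone is pure and not entangled with it, and he proved that the algebra must still be abelian if $\epsilon<1/4$.

Useful cloning operations, beginning with that of Bu\v{z}ek and Hillery \cite{bh}, disturb the original and entangle the outputs. For the $d\times d$ matrices Werner \cite{werner} found the best operation from $N$ to $M$ copies. The square of its fidelity is
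\begin{equation}
\label{wd}
w_d=\binom{d+N-1}{N}\bigg/\binom{d+M-1}{M}=\prod_{j=N}^{M-1}\frac{j+1}{j+d}.
\end{equation}
His work has been extended to coherent and Gaussian states \cite{cy,hlvg} and to mixed states \cite{fgss}. These results concern operations on all the operators of a fixed Hilbert space.

Our aim is to treat such operations for a general C*-algebra $\fA$. Let $d$ be the supremum of the dimensions of its irreducible representations. Werner's upper bound carries over easily. The difficulty is existence. Werner's operation can be applied in each finite-dimensional irreducible representation, but it involves the trace of that representation, and the resulting operators need not come from elements of $\fA$. This obstruction is real. We show that for some algebras with $d<\infty$ the best operation from one copy is to measure in a basis and copy the outcome, and that for some nonseparable algebras with $d=2$ no operation achieves any positive fidelity.

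The main theorem says that for separable algebras the obstruction costs at most a constant factor. The least loss of fidelity $\epsilon_{N,M}(\fA)$ satisfies
\[ 1-\sqrt{w_d}\ \leq\ \epsilon_{N,M}(\fA)\ \leq\ 4\,(1-\sqrt{w_d}) \]
for all $N<M$ and all $d\leq\infty$, where $w_\infty=0$. Moreover $\epsilon_{N,M}(\fA)<1$ exactly when $d<\infty$. So perfect cloning characterizes abelian algebras, while imperfect cloning characterizes subhomogeneous algebras among the separable ones. To our knowledge, the existence theorem and the two examples are new.

Section \ref{preliminary} fixes the framework, and section \ref{fidelity} collects the facts about fidelity that we use. In section \ref{nocloning} we sharpen Kitajima's theorem (Proposition \ref{unentangled}), define general cloning operations (Definition \ref{def}), and state the main results (Theorems \ref{main} and \ref{sharp}). The cloning operations are constructed in section \ref{existence}, and the examples in section \ref{examples}.

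\section{Preliminary}
\label{preliminary}

All C*-algebras and representations are unital, and inner products are linear in the second variable. We write $\bM_n$ for the $n\times n$ matrices, $I$ for any identity, and $P_x$ for the projection onto a unit vector $x$. If $x$ belongs to the space of a representation $\pi$, then $\omega_x$ is the state $\langle x,\pi(\cdot)x\rangle$. We abbreviate `completely positive' to cp and `unital completely positive' to ucp, and put $T^*\phi=\phi\circ T$. Convergence of maps into $\bM_n$ is always pointwise. For a separable C*-algebra $\fQ$, the set $\Rep_n(\fQ)$ of representations $\fQ\to\bM_n$ is then compact and metrizable.

Let $d(\fA)\in\bN\cup\{\infty\}$ be the supremum of the dimensions of the irreducible representations of $\fA$. Thus $\fA$ is abelian if and only if $d(\fA)=1$. It is called subhomogeneous if $d(\fA)<\infty$. Passing to a C*-subalgebra does not increase $d$.

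In algebraic quantum field theory, two commuting and C*-independent copies of $\fA$ generate a C*-completion of the algebraic tensor product (\cite{roos}, cf. \cite[Section 2]{kitajima}). To include this case, we let $\fA^{\otimes n}$ be the completion of the $n$th algebraic tensor power in an arbitrary fixed C*-norm. Product states and product representations are defined on it, and $\pi^{\otimes n}$ is irreducible if $\pi$ is. If $\fA$ is subhomogeneous, the norm is unique, and each irreducible representation of $\fA^{\otimes n}$ is a tensor product of irreducible representations of $\fA$.

For a Hilbert space $\cH$ of finite dimension $k$, let $S_n$ be the projection of $\cH^{\otimes n}$ onto the symmetric subspace $\Sym^n\cH$. The unitary group of $\cH$ acts irreducibly on this subspace, so
\begin{equation}
\label{haar}
\int P_x^{\otimes n}\,dx=\binom{k+n-1}{n}^{-1}S_n,
\end{equation}
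where $dx$ is the invariant probability measure on the unit sphere. Throughout, $1\leq N<M$ are integers and $w_k$ is given by Equation (\ref{wd}). The sequence $w_k$ decreases from $w_1=1$ to $w_\infty=0$.

We shall use two classical theorems. The first is a special case of \cite[Theorem 3.2$''$]{michael}, and the second can be found in \cite[Section 11.1]{dixmier}.

\begin{theorem}[Michael]
\label{michael}
Let $Z$ be a compact metrizable space, and for $t\in Z$ let $\Omega(t)$ be a nonempty closed convex subset of a fixed Banach space. Suppose that whenever $t_i\to t$ and $y\in\Omega(t)$, there are, along a subsequence, points $y_i\in\Omega(t_i)$ converging to $y$. Then there is a continuous map $s$ on $Z$ with $s(t)\in\Omega(t)$ for all $t$.
\end{theorem}

\begin{theorem}[Kaplansky]
\label{kaplansky}
Let $\fC$ be a C*-algebra of type I. A C*-subalgebra which contains $I$ and separates the pure states of $\fC$ is equal to $\fC$.
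\end{theorem}

\section{Fidelity}
\label{fidelity}

As in \cite{kitajima}, we use the fidelity of Bures \cite{bures}, which is not squared.

\begin{definition}
The fidelity $F(\psi,\phi)$ of two states of a C*-algebra $\fB$ is the supremum of $|\langle x,y\rangle|$ over all representations of $\fB$ and all unit vectors $x,y$ in them with $\omega_x=\psi$ and $\omega_y=\phi$.
\end{definition}

We extend states and representations normally to $\fB^{**}$. If $\rho$ is an irreducible representation on $\cK$, there is a central projection $z\in\fB^{**}$ such that $\rho(z)=I$ and $\rho$ maps $z\fB^{**}$ isomorphically onto $\bB(\cK)$. Let $\iota_\rho$ be the inverse isomorphism, so that $\iota_\rho(\rho(X))=zX$. The following lemma is standard.

\begin{lemma}
\label{pure}
Let $\rho$ be irreducible and let $\xi\in\cK$ be a unit vector.
\begin{enumerate}
\item $F(\omega_\xi,\phi)^2=\phi(\iota_\rho(P_\xi))$ for every state $\phi$. In particular, this equals $\langle\xi,D\xi\rangle$ if $\phi=\tr(D\rho(\cdot))$ for a density operator $D$.
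\item Let $y,y'$ be unit vectors in some representation, and let $t>0$. If $F(\omega_\xi,\omega_y)\geq t$ and $\re\langle y,y'\rangle\geq t$, then $F(\omega_\xi,\omega_{y'})\geq 2t^2-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The projection $e=\iota_\rho(P_\xi)$ satisfies $\omega_\xi(e)=1$ and $eXe=\omega_\xi(X)e$ for $X\in\fB$. Hence a unit vector $u$ in a representation $\theta$ induces $\omega_\xi$ if and only if $\theta(e)u=u$. If $y$ induces $\phi$, then $|\langle u,y\rangle|\leq\|\theta(e)y\|=\phi(e)^{1/2}$ for such $u$. When $\phi(e)\neq0$, equality holds for $u=\theta(e)y/\|\theta(e)y\|$. This proves the first statement.

For the second, take this $u$. Then $\re\langle y,u+y'\rangle\geq 2t$, and so $2+2\re\langle u,y'\rangle=\|u+y'\|^2\geq4t^2$.
\end{proof}

For a cp map $\Phi:\bB(\cH^{\otimes M})\to\bB(\cH^{\otimes N})$ and a unit vector $x\in\cH$, put
\[ f_\Phi(x)=\langle x^{\otimes N},\Phi(P_x^{\otimes M})\,x^{\otimes N}\rangle. \]

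\begin{lemma}
\label{compress}
Let $T:\fA^{\otimes M}\to\fA^{\otimes N}$ be ucp, and let $\pi$ be an irreducible representation of $\fA$ on $\cH$. There is a cp map $\Phi:\bB(\cH^{\otimes M})\to\bB(\cH^{\otimes N})$ such that
\[ \Phi(\pi^{\otimes M}(X))\leq\pi^{\otimes N}(T(X)),\qquad
F(\omega_x^{\otimes M},T^*\omega_x^{\otimes N})^2=f_\Phi(x) \]
for all $X\geq0$ and all unit vectors $x\in\cH$. In particular $\Phi(I)\leq I$.
\end{lemma}

\begin{proof}
Let $\Phi$ be $\iota_{\pi^{\otimes M}}$ followed by the normal extension of $\pi^{\otimes N}\circ T$. The inequality follows from $zX\leq X$, and the equality from Lemma \ref{pure}.
\end{proof}

The next lemma is Werner's optimality argument \cite[Section 4]{werner}, for maps which need not be unital.

\begin{lemma}
\label{werner}
Let $\Phi$ be cp with $\Phi(I)\leq I$, and let $\cH_0\subset\cH$ have finite dimension $k$. The minimum of $f_\Phi$ on the unit sphere of $\cH_0$ is at most $w_k$. If it equals $w_k$, then $f_\Phi$ is constant on this sphere and $S_N\Phi(S_M)S_N=S_N$, where $S_n$ is the projection onto $\Sym^n\cH_0$.
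\end{lemma}

\begin{proof}
The function $f_\Phi$ is continuous on the sphere. By Equation (\ref{haar}),
\[ \int f_\Phi(x)\,dx\leq\int\tr\bigl(S_N\Phi(P_x^{\otimes M})\bigr)\,dx
=\frac{\tr(S_N\Phi(S_M))}{\tr S_M}\leq\frac{\tr S_N}{\tr S_M}=w_k. \]
If the minimum is $w_k$, equality holds throughout.
\end{proof}

We also need to compare maps. The following relation is a variant, for maps which are not normalized, of a bound on the Bures distance of \cite{ksw}.

\begin{definition}
Two cp maps $W,\Psi:\fB\to\bM_n$ are linked if there are a representation $\theta$ of $\fB$ on a space $\cK$ and operators $V,U:\bC^n\to\cK$ such that
\[ W=V^*\theta(\cdot)V,\qquad \Psi=U^*\theta(\cdot)U,\qquad \re V^*U\geq I. \]
\end{definition}

\begin{lemma}
\label{linked}
\begin{enumerate}
\item For fixed $W$, the ucp maps linked to $W$ form a closed convex set. It is nonempty if $W(I)=w^{-1}I$ with $0<w\leq1$.
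\item Being linked is preserved by taking direct sums of pairs, by conjugating both maps by a unitary, and by adding a cp map to either map.
\end{enumerate}
\end{lemma}

\begin{proof}
By Stinespring's theorem, $W$ and $\Psi$ are linked if and only if there is a cp map $\Gamma:\fB\to\bM_2(\bM_n)$ with $\Gamma_{11}=W$, $\Gamma_{22}=\Psi$ and $\re\Gamma_{12}(I)\geq I$. This gives convexity and the second statement. For unital $\Psi$ we have $\|\Gamma\|\leq\|W(I)\|+1$, so these maps $\Gamma$ form a compact set, which gives closedness. If $W(I)=w^{-1}I$, the choice $U=\sqrt w\,V$ shows that $wW$ is linked to $W$.
\end{proof}

\section{No-cloning theorem}
\label{nocloning}

We begin with the operations of \cite{kitajima}. Let $T$ be a ucp map of $\fA^{\otimes2}$ and let $\beta$ be a state of $\fA$, the blank. Kitajima requires that for each pure state $\psi$ there be a pure state $\bar\psi$ with
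\begin{equation}
\label{kit}
T^*(\psi\otimes\beta)=\psi\otimes\bar\psi,\qquad F(\psi,\bar\psi)\geq1-\epsilon.
\end{equation}
His proof shows that nonorthogonal pure states have the same clone. A short further step gives the optimal threshold.

\begin{proposition}
\label{unentangled}
If such an operation exists for some $\epsilon<1$, then $\fA$ is abelian. If the states $\bar\psi$ in (\ref{kit}) are allowed to be mixed, then $\epsilon\geq1-d(\fA)^{-1/2}$.
\end{proposition}

\begin{proof}
Let $\pi$ be irreducible on a space $\cH$ of dimension at least two. Let $\{x,y\}$ and $\{u,v\}$ be orthonormal bases of a plane in $\cH$ which determine four distinct lines. Since $\omega_v=\omega_x+\omega_y-\omega_u$, linearity gives
\[ \omega_x\otimes(\bar\omega_x-\bar\omega_v)+\omega_y\otimes(\bar\omega_y-\bar\omega_v)-\omega_u\otimes(\bar\omega_u-\bar\omega_v)=0. \]
As $\pi(\fA)$ is weakly dense in $\bB(\cH)$, the states $\omega_x,\omega_y,\omega_u$ are linearly independent, so the four clones coincide. Therefore $\bar\omega_x$ is one state $\phi$ for all unit vectors $x\in\cH$.

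By Lemma \ref{pure}, $F(\omega_x,\phi)^2=\langle x,Dx\rangle$, where $D\geq0$ represents $\phi\circ\iota_\pi$ and $\tr D\leq1$. The infimum over $x$ is at most $1/\dim\cH$. If $\phi$ is pure, then $D$ has rank at most one, and the infimum is zero.
\end{proof}

The identity map shows that both bounds are optimal. For the first take $\beta$ pure, and for the second take $\fA=\bM_d$ with the normalized trace. We now drop all restrictions on the form of the output.

\begin{definition}
\label{def}
A ucp map $T:\fA^{\otimes M}\to\fA^{\otimes N}$ is a universal $\epsilon$-imperfect $(N,M)$-cloning operation if
\[ F(\psi^{\otimes M},T^*\psi^{\otimes N})\geq1-\epsilon \]
for every pure state $\psi$ of $\fA$. We write $\epsilon_{N,M}(\fA)$ for the infimum of the $\epsilon$ for which such an operation exists, and put $F_{N,M}(\fA)=1-\epsilon_{N,M}(\fA)$.
\end{definition}

The blank is absorbed into $T$. If $T$ satisfies (\ref{kit}), then $(\mathrm{id}\otimes\beta)\circ T$ satisfies Definition \ref{def} with $(N,M)=(1,2)$. In this notation Werner's theorem reads $F_{N,M}(\bM_d)=\sqrt{w_d}$.

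\begin{theorem}
\label{main}
Let $\fA$ be a unital C*-algebra and let $d=d(\fA)$.
\begin{enumerate}
\item $F_{N,M}(\fA)\leq\sqrt{w_d}$.
\item If $\fA$ is separable and $d<\infty$, there is a ucp map $T:\fA^{\otimes M}\to\fA^{\otimes N}$ with $F(\psi^{\otimes M},T^*\psi^{\otimes N})\geq2w_d-1$ for all pure $\psi$.
\item Under the same assumptions, there is such a map with $F(\psi^{\otimes M},T^*\psi^{\otimes N})\geq d^{-(M-N+1)/2}$ for all pure $\psi$.
\end{enumerate}
\end{theorem}

The first part is immediate from Lemmas \ref{compress} and \ref{werner}, because for every finite $k\leq d$ some irreducible representation has a $k$-dimensional subspace. In particular $\fA$ is abelian if $\epsilon_{N,M}(\fA)<1-\sqrt{(N+1)/(M+1)}$. Also $F_{N,M}(\fA)=0$ if $\fA$ is an infinite-dimensional simple C*-algebra or factor. The other two parts are proved in section \ref{existence}. Since $2(1-w)\leq4(1-\sqrt w)$ for $0\leq w\leq1$, we obtain the following.

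\begin{corollary}
\label{four}
For every separable $\fA$, with $d=d(\fA)\leq\infty$, and all $N<M$,
\[ 1-\sqrt{w_d}\leq\epsilon_{N,M}(\fA)\leq4(1-\sqrt{w_d}). \]
\end{corollary}

\begin{corollary}
\label{equivalence}
Let $\fA$ be separable and let $0<\epsilon<1$. The following are equivalent.
\begin{enumerate}
\item $\fA$ is subhomogeneous.
\item $F_{1,2}(\fA)>0$.
\item For some $N<M$ there is a universal $\epsilon$-imperfect $(N,M)$-cloning operation.
\item $F_{N,N+1}(\fA)\to1$ as $N\to\infty$.
\end{enumerate}
In this case an operation as in 3 exists whenever $N\geq2(M-N)(d(\fA)-1)/\epsilon$.
\end{corollary}

\begin{proof}
If $d(\fA)=\infty$, then every $F_{N,M}(\fA)$ is zero, and 2, 3 and 4 fail. If $d=d(\fA)<\infty$, then 2 follows from the third part of Theorem \ref{main}. The remaining assertions follow from the second part, since $1-w_d\leq(M-N)(d-1)/(N+d)$ by Equation (\ref{wd}).
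\end{proof}

The next theorem shows that $F_{N,M}(\fA)$ is not determined by $d(\fA)$, and that separability is needed.

\begin{theorem}
\label{sharp}
\begin{enumerate}
\item For every integer $d\geq2$ there is a separable $\fA$ with $d(\fA)=d$ such that $F_{1,M}(\fA)=d^{-M/2}$ for all $M\geq2$, and $F_{N,M}(\fA)<\sqrt{w_d}$ for all $N<M$.
\item There is a C*-algebra $\fA$, generated by $\aleph_1$ projections, such that $d(\fA)=2$ and $F_{N,M}(\fA)=0$ for all $N<M$.
\end{enumerate}
\end{theorem}

For example, separable algebras with $d(\fA)=d<\infty$ satisfy
\[ \frac1d\leq F_{1,2}(\fA)\leq\sqrt{\frac2{d+1}}, \]
and both ends are attained for every $d$.

\section{Existence of imperfect cloning operations}
\label{existence}

We prescribe a convex set of acceptable maps in each irreducible representation, and then assemble one global map. A selection theorem for matrix-valued functions on models of subhomogeneous algebras was proved by Niemiec \cite[Section 7]{niemiec}, and Michael's theorem has been used before to produce cp maps (see \cite{gabe}). We prove the version that we need.

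Let $\fB$ and $\fQ$ be separable C*-algebras with $\fQ$ subhomogeneous. Suppose that for each irreducible $\sigma\in\Rep_n(\fQ)$ we are given a nonempty closed convex set $\Omega(\sigma)$ of ucp maps $\fB\to\bM_n$, and that $\Omega(u\sigma u^*)=u\Omega(\sigma)u^*$ for all unitaries $u$. For reducible $\sigma$, let $\Omega(\sigma)$ consist of the ucp maps $\Psi:\fB\to\sigma(\fQ)$ such that $J^*\Psi(\cdot)J\in\Omega(\tau)$ whenever $\tau$ is irreducible and $J$ is an isometry with $\sigma(\cdot)J=J\tau(\cdot)$.

\begin{lemma}
\label{selection}
Suppose that the following holds for every $n$.
\begin{itemize}
\item[$(*)$] If irreducible representations $\sigma_i$ converge to $\sigma$ in $\Rep_n(\fQ)$ and $\Psi\in\Omega(\sigma)$, then along a subsequence there are $\Psi_i\in\Omega(\sigma_i)$ converging to $\Psi$.
\end{itemize}
Then there is a ucp map $T:\fB\to\fQ$ with $\sigma\circ T\in\Omega(\sigma)$ for every irreducible $\sigma$.
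\end{lemma}

\begin{proof}
By induction on $n$ we construct functions $T_n:\fB\to\fQ$, not assumed linear, such that $\sigma\circ T_n\in\Omega(\sigma)$ for all irreducible $\sigma$ of dimension at most $n$. Let $T_0=0$, and suppose that $T_{n-1}$ is given.

For $\sigma\in\Rep_n(\fQ)$, put $\Omega'(\sigma)=\Omega(\sigma)$ if $\sigma$ is irreducible, and $\Omega'(\sigma)=\{\sigma\circ T_{n-1}\}$ otherwise. By the induction hypothesis $\Omega'(\sigma)\subset\Omega(\sigma)$. If $(X_j)$ is dense in the unit ball of $\fB$, then $\Psi\mapsto(2^{-j}\Psi(X_j))_j$ identifies the ucp maps $\fB\to\bM_n$ with a compact convex subset of a Hilbert space.

The sets $\Omega'(\sigma)$ satisfy the hypothesis of Theorem \ref{michael}. Along a sequence of irreducible representations this follows from $(*)$. Along a sequence of reducible ones the limit is reducible, and $\sigma\circ T_{n-1}$ depends continuously on $\sigma$. Let $s$ be a continuous selection. Replacing $s(\sigma)$ by the Haar average $\int u^*s(u\sigma u^*)u\,du$, we may assume that $s(u\sigma u^*)=us(\sigma)u^*$.

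Fix $X\in\fB$, and let $Z$ be the disjoint union of the spaces $\Rep_m(\fQ)$, $m\leq n$. Define a continuous function $g$ on $Z$ by $g(\sigma)=s(\sigma)(X)$ for $m=n$, and $g(\sigma)=\sigma(T_{n-1}(X))$ for $m<n$. Given two points $\sigma,\sigma'\in Z$, let $\tau_1,\dots,\tau_r$ be their inequivalent irreducible constituents. The map $\fQ\to\bigoplus_j\tau_j(\fQ)$ is onto, so some $q\in\fQ$ has $\tau_j(q)=g(\tau_j)$ for all $j$. By construction, $\sigma(q)=g(\sigma)$ and $\sigma'(q)=g(\sigma')$.

Let $\fC_0$ be the image of $\fQ$ in $\bigoplus_{m\leq n}C(\Rep_m(\fQ),\bM_m)$, and let $\fC$ be the C*-algebra generated by $\fC_0$ and $g$. It is subhomogeneous, and each of its pure states factors through evaluation at a point of $Z$. We have just seen that $\fC_0$ and $\fC$ have the same image under evaluation at any two points. Hence $\fC_0$ separates the pure states of $\fC$, and $g\in\fC_0$ by Theorem \ref{kaplansky}. Let $T_n(X)$ be an element of $\fQ$ with image $g$. This completes the induction.

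Finally let $T=T_{d(\fQ)}$. Then $\sigma\circ T$ is ucp for every irreducible $\sigma$. The direct sum of these representations is faithful, so $T$ is linear and ucp.
\end{proof}

For the rest of this section $\fA$ is separable, $d=d(\fA)<\infty$, and $\fB=\fA^{\otimes M}$.

\begin{proof}[Proof of part 3 of Theorem \ref{main}]
By leaving $N-1$ of the inputs untouched, we may assume that $N=1$. For an orthonormal basis $e=(e_j)$ of $\bC^n$, let
\[ \Lambda_e(Y)=\sum_j\langle e_j^{\otimes M},Ye_j^{\otimes M}\rangle P_{e_j},\qquad Y\in\bM_n^{\otimes M}. \]
This operation measures in the basis and prepares $M$ copies of the outcome. The convex hull $\mathcal C_n$ of the maps $\Lambda_e$ is compact. Take $\fQ=\fA$, and for irreducible $\pi\in\Rep_n(\fA)$ let $\Omega(\pi)=\{\Lambda\circ\pi^{\otimes M}\mid\Lambda\in\mathcal C_n\}$.

To check $(*)$, let $\pi_i\to\pi$ and $\Psi\in\Omega(\pi)$. Decompose $\bC^n$ into irreducible subspaces for $\pi$. Then $\Psi$ is block diagonal, and each block is an average over bases of its subspace. Choose these bases independently and join them into a basis of $\bC^n$. This gives $\Lambda\in\mathcal C_n$ with $\Psi=\Lambda\circ\pi^{\otimes M}$, and we can take $\Psi_i=\Lambda\circ\pi_i^{\otimes M}$.

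Let $T$ be given by Lemma \ref{selection}, and let $\psi=\omega_x$ for a unit vector $x$ in an irreducible representation of dimension $n\leq d$. By Lemma \ref{pure}, $F(\psi^{\otimes M},T^*\psi)^2$ is an average of sums $\sum_j|\langle e_j,x\rangle|^{2(M+1)}$. By convexity each sum is at least $n^{-M}\geq d^{-M}$.
\end{proof}

For part 2, let $\fQ$ be the subalgebra of $\fA^{\otimes N}$ fixed by all permutations of the factors. It is separable and subhomogeneous. For a finite-dimensional representation $\pi$ of $\fA$ on $\cH$, let $\pi^{(N)}$ be the representation of $\fQ$ on $\Sym^N\cH$ obtained by restricting $\pi^{\otimes N}$.

\begin{lemma}
\label{minimal}
For each irreducible representation $\sigma$ of $\fQ$ there is a representation $\pi_\sigma$ of $\fA$, of dimension at most $Nd$ and unique up to equivalence, with the following property. For finite-dimensional $\pi$, the representation $\pi^{(N)}$ contains $\sigma$ if and only if $\pi$ contains $\pi_\sigma$.
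\end{lemma}

\begin{proof}
Extending a pure state shows that $\sigma$ is contained in the restriction to $\fQ$ of some irreducible representation $\pi_1\otimes\dots\otimes\pi_N$ of $\fA^{\otimes N}$. Symmetrization embeds this restriction in $(\pi_1\oplus\dots\oplus\pi_N)^{(N)}$. Let $\pi_\sigma$ be a representation of least dimension such that $\pi_\sigma^{(N)}$ contains $\sigma$. Its dimension is at most $Nd$.

Suppose that $\pi^{(N)}$ contains $\sigma$. Let $\cH_1,\dots,\cH_r$ carry the inequivalent irreducible constituents of $\pi\oplus\pi_\sigma$. Let $m_j$ and $m_j'$ be their multiplicities in $\pi$ and $\pi_\sigma$. The algebra $\fQ$ maps onto the symmetric part of $(\bigoplus_j\bB(\cH_j))^{\otimes N}$, which is spanned by the $g^{\otimes N}$ with $g\in G=\prod_j GL(\cH_j)$. So $\fQ$ and $G$ have the same submodules and intertwiners in the spaces concerned. The Cauchy formula \cite[Exercise 6.11]{fh} gives
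\[ \Sym^N\Bigl(\bigoplus_j\cH_j\otimes\bC^{m_j}\Bigr)\cong\bigoplus_{\alpha}\Bigl(\bigotimes_j\mathbb S_{\alpha_j}\cH_j\Bigr)\otimes\Bigl(\bigotimes_j\mathbb S_{\alpha_j}\bC^{m_j}\Bigr). \]
Here $\alpha$ runs over $r$-tuples of partitions of total size $N$, and $\mathbb S$ denotes the Schur functor. The nonzero $G$-modules $\bigotimes_j\mathbb S_{\alpha_j}\cH_j$ are irreducible and pairwise inequivalent. Such a module occurs exactly when each $\alpha_j$ has at most $m_j$ rows.

Thus $\sigma$ also occurs for the multiplicities $\min(m_j,m_j')$. Minimality of $\pi_\sigma$ gives $m_j'\leq m_j$ for all $j$, that is, $\pi$ contains $\pi_\sigma$. The converse and the uniqueness are then clear.
\end{proof}

Let $\pi$ act on a space $\cH$ of finite dimension $k$, and let $(b_j)$ be an orthonormal basis of $\cE=\cH^{\otimes(M-N)}$. Define $K_j:\Sym^N\cH\to\cH^{\otimes M}$ by $K_j\xi=S_M(\xi\otimes b_j)$, and put
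\[ W_\pi(X)=\sum_jK_j^*\pi^{\otimes M}(X)K_j,\qquad X\in\fB. \]
This is the compression to $\Sym^N\cH$ of the partial trace $\tr_\cE(S_M\pi^{\otimes M}(X)S_M)$, so it does not depend on the basis. It is Werner's operation without its normalizing factor. Schur's lemma and a comparison of traces give $W_\pi(I)=w_k^{-1}I$. We leave the factor out because $W_\pi$ then increases with $\pi$, in the sense of the next lemma.

\begin{lemma}
\label{monotone}
Let $\sigma\in\Rep_n(\fQ)$, and let $J:\bC^n\to\Sym^N\cH$ be an isometry with $\pi^{(N)}(\cdot)J=J\sigma(\cdot)$. The map $W_{\pi,\sigma}=J^*W_\pi(\cdot)J$ takes values in $\sigma(\fQ)$ and does not depend on $J$. If $\sigma$ is irreducible and $W_\sigma=W_{\pi_\sigma,\sigma}$, then $W_{\pi,\sigma}-W_\sigma$ is cp.
\end{lemma}

\begin{proof}
For an elementary tensor $X$, the operator $S_M\pi^{\otimes M}(X)S_M$ is a linear combination of operators $(C_1\otimes\dots\otimes C_M)U$, where $C_l\in\pi(\fA)$ and $U$ permutes the factors. Tracing out the last factor gives an operator of the same form. Indeed, either $U$ fixes that factor and the scalar $\tr C_M$ appears, or $C_M$ is multiplied into another factor. After $M-N$ steps we compress to $\Sym^N\cH$. There the permutations act trivially, and $C_1\otimes\dots\otimes C_N$ has the same compression as its symmetrization.

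By linearity and continuity, for every $X\in\fB$ there is $q\in\fQ$ with $W_\pi(X)=\pi^{(N)}(q)$. Then $W_{\pi,\sigma}(X)=\sigma(q)$, which proves the first assertion.

Let $\sigma$ be irreducible. By Lemma \ref{minimal}, a subspace $\cH'\subset\cH$ carries $\pi_\sigma$. Choose $J$ with range in $\Sym^N\cH'$, and choose $(b_j)$ to extend a basis of $\cH'^{\otimes(M-N)}$. The terms of $W_{\pi,\sigma}$ belonging to this smaller basis add up to $W_\sigma$, and the other terms are cp.
\end{proof}

For irreducible $\sigma\in\Rep_n(\fQ)$, let $\Omega(\sigma)$ be the set of ucp maps $\fB\to\bM_n$ linked to $W_\sigma$. By Lemma \ref{linked} these sets are nonempty, closed, convex and compatible with unitary conjugation.

\begin{lemma}
\label{lsc}
These sets satisfy $(*)$.
\end{lemma}

\begin{proof}
Let $\sigma_i\to\sigma$ with $\sigma_i$ irreducible, and let $\Psi\in\Omega(\sigma)$. Put $\pi_i=\pi_{\sigma_i}$, and let $J_i$ be an isometry intertwining $\sigma_i$ with $\pi_i^{(N)}$. The dimensions of the $\pi_i$ are bounded. Passing to a subsequence, we may assume that they all act on $\cH=\bC^k$, that $\pi_i\to\pi$, and that $J_i\to J$. Then $J$ intertwines $\sigma$ with $\pi^{(N)}$.

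Decompose $\bC^n$ into irreducible subspaces for $\sigma$. Both $\Psi$ and $W_{\pi,\sigma}$ take values in $\sigma(\fQ)$, so they are block diagonal. On a block carrying $\tau$, the first is linked to $W_\tau$, and the second is $W_{\pi,\tau}$. By Lemmas \ref{monotone} and \ref{linked}, $\Psi$ is linked to $W_{\pi,\sigma}$. Let $\theta',V',U'$ be as in the definition of this relation.

On $\cH^{\otimes M}\otimes\cE$ put $\theta_i=\pi_i^{\otimes M}(\cdot)\otimes I$ and $V_i\xi=\sum_jK_jJ_i\xi\otimes b_j$. Define $\theta$ and $V$ in the same way from $\pi$ and $J$. Then $\theta_i\to\theta$, $V_i\to V$, and
\[ W_{\sigma_i}=V_i^*\theta_i(\cdot)V_i,\qquad W_{\pi,\sigma}=V^*\theta(\cdot)V=V'^*\theta'(\cdot)V'. \]
The assignment $\theta'(X)V'\xi\mapsto\theta(X)V\xi$ preserves inner products. Extended by zero on the orthogonal complement, it gives a partial isometry $Y$ with $Y\theta'(\cdot)=\theta(\cdot)Y$, $YV'=V$ and $Y^*YV'=V'$. Put $U=YU'$. Then
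\[ V^*U=V'^*U',\qquad \Psi=U^*\theta(\cdot)U+\Psi_0, \]
where $\Psi_0=U'^*(I-Y^*Y)\theta'(\cdot)U'$ is cp.

The operators $\sqrt{w_k}\,V_i$ are isometries between finite-dimensional spaces, and they converge to $\sqrt{w_k}\,V$. Hence there are unitaries $R_i\to I$ with $R_iV=V_i$. Define
\[ \Psi_i=(R_iU)^*\theta_i(\cdot)(R_iU)+\Psi_0. \]
These maps are ucp and converge to $\Psi$. Since $\re V_i^*R_iU=\re V'^*U'\geq I$, the first summand is linked to $W_{\sigma_i}$. By Lemma \ref{linked}, so is $\Psi_i$.
\end{proof}

\begin{proof}[Proof of part 2 of Theorem \ref{main}]
Lemmas \ref{selection} and \ref{lsc} give a ucp map $T:\fA^{\otimes M}\to\fQ\subset\fA^{\otimes N}$ such that $\sigma\circ T$ is linked to $W_\sigma$ for every irreducible $\sigma$.

Let $\psi=\omega_x$, where $x$ is a unit vector in an irreducible representation $\pi$ of dimension $k\leq d$. Then $\sigma=\pi^{(N)}$ is irreducible and $\pi_\sigma=\pi$, so $W_\sigma=W_\pi$. Let $\theta,V,U$ link $W_\pi$ and $\sigma\circ T$. With $\xi=x^{\otimes N}$, consider the unit vectors $y=\sqrt{w_k}\,V\xi$ and $y'=U\xi$. We have $\re\langle y,y'\rangle\geq\sqrt{w_k}$ and $\omega_{y'}=T^*\psi^{\otimes N}$.

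The state $\omega_y=w_k\langle\xi,W_\pi(\cdot)\xi\rangle$ is given by a density operator in $\pi^{\otimes M}$. By the first part of Lemma \ref{pure},
\[ F(\psi^{\otimes M},\omega_y)^2=w_k\sum_j|\langle x^{\otimes M},K_j\xi\rangle|^2=w_k\sum_j|\langle x^{\otimes(M-N)},b_j\rangle|^2=w_k. \]
The second part of that lemma gives $F(\psi^{\otimes M},T^*\psi^{\otimes N})\geq2w_k-1\geq2w_d-1$.
\end{proof}

\section{Optimality of the bounds}
\label{examples}

In both examples, the structure of the algebra forces an operation to treat certain vectors in the way a probabilistic exact cloner would. The following lemma makes this precise.

\begin{lemma}
\label{noleak}
Fix $N<M$ and unit vectors $u_1,\dots,u_r\in\bC^n$. Suppose that for every ucp map $T:\fA^{\otimes M}\to\fA^{\otimes N}$ and every $\delta>0$ there are an irreducible representation $\pi$ on $\bC^n$ and positive elements $X_i\in\fA^{\otimes M}$ with
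\[ \pi^{\otimes M}(X_i)\geq I-P_{u_i}^{\otimes M},\qquad \omega_{u_i}^{\otimes N}(T(X_i))\leq\delta\qquad(1\leq i\leq r). \]
Then there is a cp map $\Phi=\sum_lC_l^*(\cdot)C_l$ from $\bM_n^{\otimes M}$ to $\bM_n^{\otimes N}$ such that $\Phi(I)\leq I$, $f_\Phi\geq F_{N,M}(\fA)^2$ on the unit sphere, and
\[ C_lu_i^{\otimes N}=\kappa_{li}u_i^{\otimes M} \]
for some scalars $\kappa_{li}$.
\end{lemma}

\begin{proof}
Take a sequence of operations whose worst-case fidelities tend to $F_{N,M}(\fA)$, and let $\delta\to0$. Apply Lemma \ref{compress} in the corresponding representations, and let $\Phi$ be a limit point of the resulting maps. It has the first two properties. In a Kraus decomposition,
\[ \sum_l\|(I-P_{u_i}^{\otimes M})C_lu_i^{\otimes N}\|^2=\langle u_i^{\otimes N},\Phi(I-P_{u_i}^{\otimes M})u_i^{\otimes N}\rangle=0. \qedhere \]
\end{proof}

For a projection $p$, let $\hat p$ be the sum of the $M$ tensors $I\otimes\dots\otimes p\otimes\dots\otimes I$ with $p$ in one place. Then $\hat p\geq I-(I-p)^{\otimes M}$. For finitely many mutually orthogonal projections $p_v$ we have $\sum_v\hat p_v\leq MI$.

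\begin{proof}[Proof of part 1 of Theorem \ref{sharp}]
Let $Z$ be the set of pairs $(s,k)$, where $s=(s_1<\dots<s_d)$ is a tuple of positive integers and $k\in\bN$. Let $e_1,\dots,e_d$ be the standard basis of $\bC^d$. For $v\in\bN$ define $p_v\in\ell^\infty(Z,\bM_d)$ by
\[ p_v(s,k)=\begin{cases}P_{e_i}&\text{if }v=s_i,\\0&\text{if $v$ does not occur in $s$.}\end{cases} \]
These projections are mutually orthogonal. Let
\[ \fA=c_0(Z,\bM_d)+C^*(I,p_1,p_2,\dots). \]
This is a separable C*-subalgebra of $\ell^\infty(Z,\bM_d)$, and the evaluations $\pi_{s,k}$ are irreducible. Hence $d(\fA)=d$. If $s_i=v$, the states $\langle e_i,\pi_{s,k}(\cdot)e_i\rangle$ converge as $k\to\infty$ to the character $\chi_v$ which vanishes on $c_0(Z,\bM_d)$ and satisfies $\chi_v(p_{v'})=\delta_{vv'}$. This limit does not depend on the other entries of $s$.

Given $T$ and $\delta$, put $a(v,v')=\chi_v^{\otimes N}(T(\hat p_{v'}))\geq0$. Then $\sum_{v'}a(v,v')\leq M$ for each $v$. The average of $\sum_{i\neq j}a(s_i,s_j)$ over all $s$ with entries at most $L$ is therefore at most $d(d-1)M/(L-1)$. Taking $L$ large, we find $s$ for which this sum is less than $\delta$. For large $k$, the hypothesis of Lemma \ref{noleak} then holds with
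\[ u_i=e_i,\qquad\pi=\pi_{s,k},\qquad X_i=\sum_{j\neq i}\hat p_{s_j}. \]
Let $\Phi$ and $\kappa_{li}$ be given by that lemma. Note that $\sum_l|\kappa_{li}|^2\leq1$ for each $i$.

Suppose that $N=1$. For $x=d^{-1/2}\sum_iz_ie_i$ with $|z_i|=1$,
\[ f_\Phi(x)=\sum_l|\langle x^{\otimes M},C_lx\rangle|^2=d^{-(M+1)}\sum_l\Bigl|\sum_i\kappa_{li}\bar z_i^{\,M-1}\Bigr|^2. \]
The average over independent uniform phases $z_i$ is $d^{-(M+1)}\sum_{l,i}|\kappa_{li}|^2\leq d^{-M}$. Hence $F_{1,M}(\fA)\leq d^{-M/2}$, and Theorem \ref{main} gives equality.

For general $N$, suppose that $F_{N,M}(\fA)^2=w_d$. By Lemma \ref{werner}, $f_\Phi$ is constantly $w_d$ and $S_N\Phi(S_M)S_N=S_N$. Thus
\[ 1=\langle e_1^{\otimes N},\Phi(S_M)e_1^{\otimes N}\rangle=\sum_l|\kappa_{l1}|^2=f_\Phi(e_1)=w_d, \]
which is false for $d\geq2$.
\end{proof}

\begin{proof}[Proof of part 2 of Theorem \ref{sharp}]
Let $E$ be a set of cardinality $\aleph_1$. Let $u_1,u_2,\dots$ be pairwise nonparallel unit vectors in $\bC^2$, with $u_1$ and $u_2$ not orthogonal. For $i\in\bN$ and $v\in E$ define $p_{i,v}\in\ell^\infty(E^\bN,\bM_2)$ by
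\[ p_{i,v}(s)=\begin{cases}I-P_{u_i}&\text{if }s_i=v,\\0&\text{otherwise.}\end{cases} \]
Let $\fA$ be generated by $I$ and these projections. The range of each evaluation $\pi_s$ contains the noncommuting projections $P_{u_1}$ and $P_{u_2}$. So $\pi_s$ is irreducible and $d(\fA)=2$. Any finite set of the $p_{i,v}$ vanishes at some $s$. Hence $\fA$ has a character $\chi$ which vanishes on all of them.

Fix $N<M$, $T$ and $\delta$, and let $r=N+2$. For fixed $i$ the projections $p_{i,v}$ are mutually orthogonal, so $\sum_v\chi^{\otimes N}(T(\hat p_{i,v}))\leq M$. Therefore all $v$ in an uncountable set $E_0\subset E$ satisfy
\begin{equation}
\label{vanish}
\chi^{\otimes N}(T(\hat p_{i,v}))=0\qquad(1\leq i\leq r).
\end{equation}
For a finite set $G\subset E$, let $\fA_G$ be the $*$-algebra generated by $I$ and the $p_{j,v'}$ with $j\in\bN$ and $v'\in G$. For each $v\in E_0$ choose a finite set $G(v)$ such that every $T(\hat p_{i,v})$, $i\leq r$, is within $\delta/2$ of the $N$th algebraic tensor power of $\fA_{G(v)}$.

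Since $E_0$ is uncountable, there is an integer $g$ such that $|G(v)|\leq g$ for infinitely many $v$. Take $L>r^2g$ of these, and draw $s_1,\dots,s_r$ from them independently and uniformly. For $i\neq j$, the probability that $s_j\in G(s_i)$ is at most $g/L$. So for some choice none of these events occurs. Choose all further coordinates $s_j$, $j>r$, outside $G(s_1)\cup\dots\cup G(s_r)$.

Let $i\leq r$ and $v'\in G(s_i)$. Then $\pi_s(p_{j,v'})u_i=0$ for every $j$. Indeed, the operator is zero if $j\neq i$, and it is zero or $I-P_{u_i}$ if $j=i$. Thus the state $\langle u_i,\pi_s(\cdot)u_i\rangle$ agrees with $\chi$ on $\fA_{G(s_i)}$. By Equation (\ref{vanish}) and the choice of $G(s_i)$, the hypothesis of Lemma \ref{noleak} holds with $\pi=\pi_s$ and $X_i=\hat p_{i,s_i}$.

We finish with the linear dependence argument used for probabilistic cloning \cite{dg}. By Vandermonde's determinant, any $m+1$ of the vectors $u_i^{\otimes m}$ form a basis of $\Sym^m\bC^2$. Hence there is a relation $\sum_{i\leq r}c_iu_i^{\otimes N}=0$ in which every $c_i$ is nonzero. Applying $C_l$ gives $\sum_{i\leq r}c_i\kappa_{li}u_i^{\otimes M}=0$. Since $r\leq M+1$, all $\kappa_{li}$ vanish. So each $C_l$ vanishes on $\Sym^N\bC^2$, and $F_{N,M}(\fA)^2\leq f_\Phi=0$.
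\end{proof}

\section{Summary}

Kitajima \cite{kitajima} proved that an unentangled cloning operation with loss less than $1/4$ forces the algebra of observables to be abelian. Proposition \ref{unentangled} extends this to every loss less than $1$.

When the outputs may be entangled, the dividing line is subhomogeneity. For a separable algebra, the least loss from $N$ to $M$ copies is within a factor $4$ of Werner's value for the largest irreducible representation (Corollary \ref{four}). The best fidelity from $N$ to $N+1$ copies tends to $1$ if the algebra is subhomogeneous, and is identically $0$ otherwise (Corollary \ref{equivalence}). For one input copy we have found the exact minimum of the optimal fidelity over separable algebras with given $d$. Without separability, imperfect cloning can fail completely even for $d=2$ (Theorem \ref{sharp}).

We do not know whether the factor $4$ is optimal. Theorem \ref{sharp} with $d=2$, $N=1$ and $M=2$ shows that it cannot be replaced by a constant smaller than $(3+\sqrt6)/2\approx2.72$.

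\end{document}
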